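# One induction for the variance of Wigner branching random walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shao and Xiong bounded the variance of the weighted and signed branching random walks for the Wigner equation, and constructed slightly biased walks with smaller variance. We prove all these bounds by one induction on generations. The same induction shows that the walks are square integrable and identifies their means. It needs no renewal equation for the moments and no Grönwall lemma, and the bias estimate needs no stationary phase expansion. We also determine when their stationary phase remainder estimate holds with a constant independent of the support.

## 1. Setting and results

### 1.1 The equation

Write $q=(x,k)\in\mathbb R^{2n}$, and let $\|\cdot\|$ be the $L^2(\mathbb R^{2n})$ norm. Free flight is $q_s=(x+\hbar ks/m,\,k)$, and $S_sf(q)=f(q_s)$. The backward Wigner equation is
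$$\partial_t\varphi+\tfrac{\hbar k}{m}\cdot\nabla_x\varphi=\Theta\varphi,\qquad \varphi(T)=g,$$
where $g\in L^2$ is real and
$$\Theta f=\int e^{iz(x)\cdot p}\,\psi(p,t)\,\Delta_pf\,dp,\qquad \Delta_pf(x,k)=f(x,k-\tfrac p2)-f(x,k+\tfrac p2).\tag{1}$$
Here $z$ is continuous, typically $z(x)=x-x_A$. Since the potential is real, $\psi(-p,t)=-\overline{\psi(p,t)}$. Hence $\kappa=2\operatorname{Re}(e^{iz\cdot p}\psi)$ is odd in $p$, and
$$\Theta f=\int\kappa^+\Delta_pf\,dp,\qquad \kappa^+=\max(\kappa,0).$$
The Wigner kernel is $V_W(x,k,t)=2^n\kappa(x,2k,t)$.

Assumptions (A1) and (A3) of [1] each say that $\varphi\in C([0,T];L^2)$ vanishes outside a compact set $D=\mathcal X\times\mathcal K$. Assumption (A3) adds $H^1$ regularity in $k$. Assumption (A2) gives $\psi$ a locally integrable radial majorant.

For an operator $B$, put $B_D=1_DB1_D$. Under (A1), the left side of the equation vanishes off $D$, so $\Theta\varphi=\Theta_D\varphi$. Only $p\in2(\mathcal K-\mathcal K)$ enters $\Theta_D$. As in [1], we therefore multiply $\psi$ by an even cutoff $0\le\chi\le1$ of bounded support, equal to $1$ on that set, and keep the name $\psi$. The setting of [1] is then a special case of the following standing hypothesis.

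**(H)** The set $D=\mathcal X\times\mathcal K$ is closed, and may be unbounded. We have $|\psi(p,t)|\le\Psi(|p|)$ with $\eta:=\int_0^\infty r^{n-1}\Psi(r)\,dr<\infty$. The function $\varphi\in C([0,T];L^2)$ satisfies
$$\varphi(t)=S_{T-t}g-\int_t^TS_{s-t}\Theta_D\varphi(s)\,ds.$$

Put
$$\xi(x,t)=\int\kappa^+dp,\qquad \bar\xi=\sup_{\mathcal X\times[0,T]}\xi,$$
and fix a rate $\gamma>0$ with $\gamma\ge\bar\xi$.

For $\lambda\ge1$, let $\rho=\lambda/|z|$ and $\hat z=z/|z|$, with $\rho=\infty$ if $z=0$. Let $\Theta^<$ be the part of (1) with $|p|\le\rho$. The stationary phase approximation of [1] is $\Theta^\lambda=\Theta^<+\Lambda_++\Lambda_-$, where
$$\Lambda_\pm f=\int_\rho^\infty e^{\pm ir|z|}\Big(\frac{2\pi}{\pm ir|z|}\Big)^{\frac{n-1}2}r^{n-1}\psi(\pm r\hat z,t)\,\Delta_{\pm r\hat z}f\,dr.$$
For real $f$ we have $\Lambda_-f=\overline{\Lambda_+f}$. Assumption (A4) of [1] provides $\alpha\le 1$ such that
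$$\int_{|p|\le\rho}\kappa^+dp\le\alpha\bar\xi\qquad\text{on }\mathcal X\times[0,T].\tag{2}$$
Our $\gamma,\lambda,\alpha,\bar\xi$ are the $\gamma_0,\lambda_0,\alpha_*,\breve\xi$ of [1].

### 1.2 The walks

One particle of weight $1$ starts from $q$ at time $t$. Each particle flies freely and, independently of the others, gives birth to $J$ children at the times of a Poisson process of rate $\gamma$. The parent survives. In [1] it is replaced by an identical child, which is the same process.

At a birth at $(x,k)$ at time $s$, draw marks $(W_j,K_j)_{j\le J}$ in $[-1,1]\times\mathbb R^n$. Their joint law depends measurably on $(x,s)$ and does not depend on $k$. Child $j$ starts from $(x,k+K_j)$. Its weight is the parent's weight times $W_jI_j$, where
$$I_j=1_D(x,k)\,1_D(x,k+K_j).$$
The *score* of the walk is the sum of weight $\times\ g(\text{state})$ over the particles present at time $T$. Its *mean operator* is
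$$A_sf(x,k)=\gamma\,\mathbb E\sum_jW_jI_j\,f(x,k+K_j).$$

In the walks below, children come in pairs. A *rule* is a random pair $(W,P)$. It produces two children with marks $(W,P/2)$ and $(-W',-P'/2)$, where $(W',P')$ is an independent copy of $(W,P)$. It therefore contributes $-(\gamma\,\mathbb E[W\Delta_P])_D$ to $A$.

- **The Hahn–Jordan walk $X$** of [1] has one rule: $P$ has density $\kappa^+/\xi$, and $W=\xi/\gamma$. Thus $A=-\Theta_D$.
- **The low-pass walk** has the same $P$, and $W=(\xi/\gamma)1_{|P|\le\rho}$. Thus $A=-\Theta^<_D$.
- **The stationary phase walk** of [1] has the low-pass rule and a second rule. In the second, $P=r\hat z$, where $r$ has density $r^{n-1}\Psi(r)/\eta$, and
$$W=\frac{2\eta}{\gamma\Psi(r)}\operatorname{Re}\Big[e^{ir|z|}\Big(\frac{2\pi}{ir|z|}\Big)^{\frac{n-1}2}\psi(r\hat z,s)\Big]1_{r>\rho}.$$
 Thus $A=-\Theta^\lambda_D$. For this rule, $\gamma|W|\le\varepsilon:=2\eta(2\pi/\lambda)^{(n-1)/2}$. For this walk we assume $\varepsilon\le\gamma$, which holds for large $\lambda$ if $n\ge2$.

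Marks are zero where these formulas are undefined and where $x\notin\mathcal X$. Signs and thresholds are fixed so that the mean operators are those intended in [1].

These are the *weighted* versions, marked $\mathrm w$. The *signed* versions, marked $\mathrm s$, independently replace each $W_j$ by $\operatorname{sgn}W_j$ with probability $|W_j|$, and by $0$ otherwise. This preserves $A$ and $\mathbb E|W_j|$, and turns $\mathbb EW_j^2$ into $\mathbb E|W_j|$.

For a walk with score $Y_t(q)$, write
$$\mathcal E(Y)=\int\mathbb E\big(Y_t(q)-\varphi(t,q)\big)^2dq,\qquad\tau=T-t.$$

### 1.3 Previous results

The identity $\mathbb EX=\varphi$ is proved in [3]. Wagner [4] treats a related particle model.

Let $K_V$ be an $L^2$ bound for $\Theta$. Theorem 1 of Shao and Xiong [1] states that, under (A1) and (A2),
$$\begin{aligned}\mathcal E(X^{\rm w})&\le\big(1+2(K_V+\bar\xi^2/\gamma)\tau\big)e^{2\max(K_V,\bar\xi^2/\gamma)\tau}\|g\|^2-\|\varphi(t)\|^2,\\ \mathcal E(X^{\rm s})&\le\big(1+2(K_V+\bar\xi^2/\gamma)\tau\big)e^{2\bar\xi\tau}\|g\|^2-\|\varphi(t)\|^2.\end{aligned}\tag{3}$$

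Their Theorem 3 assumes (A2)–(A4) and large $\lambda$. It states that there exist weighted and signed walks with $\mathbb EY=\varphi+O(\lambda^{-n/2})$ in $L^2$ and
$$\begin{aligned}\mathcal E(Y^{\rm w})&\lesssim\big(1+4\alpha\bar\xi^2\tau/\gamma\big)e^{2\max(K_V,\alpha\bar\xi^2/\gamma)\tau}\|g\|^2-\|\varphi(t)\|^2,\\ \mathcal E(Y^{\rm s})&\lesssim\big(1+2(K_V+\alpha\bar\xi^2/\gamma)\tau\big)e^{2\alpha\bar\xi\tau}\|g\|^2-\|\varphi(t)\|^2.\end{aligned}\tag{4}$$
In their proof, $\lesssim$ absorbs an additive remainder $O(\lambda^{-(n-1)/2})$. The bias estimate rests on their Theorem 2, which states, for smooth compactly supported $\psi$, that
$$\|(\Theta-\Theta^\lambda)\varphi\|\le C\lambda^{-n/2}\big(\|\varphi\|+\|\nabla_k\varphi\|\big).\tag{5}$$

The proofs in [1] use renewal equations for the second moments, a backward Grönwall lemma, the Hardy–Littlewood–Sobolev inequality, stationary phase and the Morse lemma.

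The simplest later proof I know is that of Huang, Shao and Zhang [2, Proposition 1]. They treat a weighted Hahn–Jordan walk and allow time-dependent rates. For a constant rate their bound is $2(e^{2\bar\xi^2\tau/\gamma}-1)\|g\|^2$. They keep the second-moment renewal equation and the backward Grönwall lemma, and remove $K_V$ by using antisymmetry and $L^2$ conservation. That bound, and the use of conservation in this problem, are theirs. Their proposition does not cover the signed walk or (4).

### 1.4 What is new

For $a,c\ge0$, put
$$F_{a,c}(\tau)=(a+c)\int_0^\tau e^{as}ds\ \le\ (1+c\tau)e^{a\tau}-1.\tag{6}$$

**Theorem A.** *Under (H), we have $\|\varphi(t)\|=\|g\|$ and $\mathbb EX^{\rm w}=\mathbb EX^{\rm s}=\varphi$. Moreover,*
$$\mathcal E(X^{\rm w})\le2\big(e^{2\bar\xi^2\tau/\gamma}-1\big)\|g\|^2,\qquad\mathcal E(X^{\rm s})\le(1+\bar\xi/\gamma)\big(e^{2\bar\xi\tau}-1\big)\|g\|^2.$$
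*In particular (3) holds, even with $K_V$ replaced by $0$.*

**Theorem B.** *Assume (H) and (2). Let $Y$ be the stationary phase walk, or the low-pass walk, in which case put $\varepsilon=0$. Then*
$$\mathcal E(Y)\le F_{a,c}(\tau)\|g\|^2+\|\mathbb EY_t-\varphi(t)\|^2,$$
*where*
$$a^{\rm w}=\frac{2(\alpha\bar\xi^2+\varepsilon^2)}\gamma,\qquad a^{\rm s}=2(\alpha\bar\xi+\varepsilon),\qquad c=\frac{2\alpha^2\bar\xi^2+8\alpha\bar\xi\varepsilon+2\varepsilon^2}\gamma.$$
*Suppose also that $\Psi=0$ on $(R,\infty)$ and $|z|\le L$ on $\mathcal X$. Such $R$ and $L$ exist under (A2) and (A3). Then*
$$\|\mathbb EY_t-\varphi(t)\|\le C_n\,\eta\,\tau\,(LR/\lambda)^{n/2}\|g\|.$$
*In particular Theorem 3 of [1] holds, even with $K_V$ replaced by $0$.*

The main contribution is the proof. A single induction (Lemma 2) replaces the separate proofs of unbiasedness, the second-moment renewal equations and the Grönwall lemma, for all these walks at once. The proof also shows that Theorem 3 of [1] does not need the two stationary phase children.

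The bias constant in Theorem B depends on the support. Section 4, which is not needed for Theorems A and B, removes this dependence for smooth $\psi$ when $\varphi$ has $n/2$ derivatives in $k$. It also shows that for $n\ge3$ the constant in (5) must depend on the support.

## 2. The induction

Each $\Delta_p$ is skew-adjoint in $k$, and the marks do not depend on $k$. So the three mean operators above are bounded and skew-adjoint on $L^2$. We first record the usual energy estimate.

**Lemma 1.** *Let $A$ be one of these operators, and let $f\in L^\infty(0,T;L^2)$. The equation*
$$u(t)=S_{T-t}g+\int_t^TS_{s-t}\big(A_su(s)+f(s)\big)ds\tag{7}$$
*has a solution in $C([0,T];L^2)$. Every such solution satisfies $\big|\,\|u(t)\|-\|g\|\,\big|\le\int_t^T\|f(s)\|ds$.*

*Proof.* Picard iteration gives existence. The function $S_tu(t)$ is Lipschitz, with derivative $-S_t(Au+f)$ almost everywhere. Since $S_t$ is unitary and $\langle u,Au\rangle=0$, we get $\frac d{dt}\|u\|^2=-2\langle u,f\rangle$. Hence $\big|\frac d{dt}\|u\|\big|\le\|f\|$ almost everywhere. ∎

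We also use the mean and variance of a compound Poisson sum (Campbell's formulas [5]). Attach independent variables $Z_s$ to the points $s$ of a rate $\gamma$ Poisson process on $[t,T]$. If $\int_t^T\mathbb EZ_s^2\,ds<\infty$, then
$$\mathbb E\sum_sZ_s=\gamma\int_t^T\mathbb EZ_s\,ds,\qquad\operatorname{Var}\sum_sZ_s=\gamma\int_t^T\mathbb EZ_s^2\,ds.\tag{8}$$
Indeed, the sum has the law of a sum of i.i.d. terms whose number is independent of them and has mean and variance $\gamma\tau$.

**Lemma 2.** *Let $Y$ be the score of a walk whose marks satisfy, for all $(x,s)$,*
$$\gamma\sum_j\mathbb EW_j^2\le a,\qquad\gamma\sum_{i\ne j}\mathbb E|W_iW_j|\le c.$$
*Let $u$ solve (7) for its mean operator, with $f=0$ and $\|u(s)\|\le\|g\|$ for all $s$. Then*
$$\mathbb EY_t=u(t)\ \text{ a.e.},\qquad\int\operatorname{Var}Y_t(q)\,dq\le F_{a,c}(T-t)\,\|g\|^2.$$

*Proof.* Fix Borel versions of $g$ and $u$. Flights and shifts in $k$ preserve Lebesgue measure, so null sets play no role.

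The initial particle has generation $0$, and a child has its parent's generation plus one. Define $Y^N$ like $Y$, except that each particle of generation $N$ is stopped at birth. It then scores its weight times the value of $u$ at its time and place of birth. Thus $Y^0=u$.

We show by induction that both conclusions hold for $Y^N$ and all $t$. This is clear for $N=0$. Assume it for $N$, and write $v=\operatorname{Var}Y^N$ and $F=F_{a,c}$. Summing over the times $s$ at which the initial particle gives birth,
$$Y^{N+1}_t(q)=g(q_{T-t})+\sum_sZ_s(q_{s-t}),\qquad Z_s(x,k)=\sum_jW_jI_j\,Y^{N,j}_s(x,k+K_j).$$
Given the marks, the $Y^{N,j}$ are independent copies of $Y^N$. Therefore $\gamma\,\mathbb EZ_s=A_su(s)$, and
$$\mathbb E[Z_s^2\mid\text{marks}]\le\sum_jW_j^2\,v(s,x,k+K_j)+\Big(\sum_j|W_j|\,|u(s,x,k+K_j)|\Big)^2.$$
Integrate in $k$, using the triangle inequality in $L^2_k$ for the last term. The shifts $K_j$ disappear. Averaging over the marks and integrating in $x$ gives
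$$\gamma\int\mathbb EZ_s^2\,dq\le\big(aF(T-s)+a+c\big)\|g\|^2=F'(T-s)\|g\|^2.$$
Free flight preserves $dq$, so (8) applies for almost every $q$. With (7), it yields
$$\mathbb EY^{N+1}_t=u(t),\qquad\int\operatorname{Var}Y_t^{N+1}dq\le\int_t^TF'(T-s)\,ds\,\|g\|^2=F(T-t)\|g\|^2.$$
This completes the induction.

Generation $N$ has expected size $(J\gamma\tau)^N/N!$, so almost surely $Y^N=Y$ for all large $N$. Fatou's lemma gives
$$\int\mathbb E(Y_t-u(t))^2dq\le\int\liminf_N\mathbb E(Y^N_t-u(t))^2dq\le F(\tau)\|g\|^2.$$
In particular, for almost every $q$ some subsequence of $Y^N_t(q)$ is bounded in $L^2(\mathbb P)$, and hence uniformly integrable. So $\mathbb EY_t=u(t)$. ∎

Stopping a tree at generation $N$ and inserting the solution is a familiar way to prove branching representations of PDEs; see, for example, [6]. Here it gives the variance as well.

## 3. Proofs of Theorems A and B

**Proof of Theorem A.** By (H), $u=\varphi$ solves (7) with $A=-\Theta_D$ and $f=0$. Lemma 1 gives $\|\varphi(t)\|=\|g\|$.

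There are two independent children, and their weighted marks satisfy $|W_j|\le\bar\xi/\gamma$. So Lemma 2 applies with
$$a^{\rm w}=2\bar\xi^2/\gamma,\qquad a^{\rm s}=2\bar\xi,\qquad c=2\bar\xi^2/\gamma.$$
This gives the means and the two bounds. Inequality (6) turns these into (3) with $K_V=0$. ∎

**Remark on conventions.** The other conventions in use change nothing in this proof.

- Section 4 of [1] lets particles branch at every $x$, and bounds $\xi$ by $\bar\xi$ at every $x$. This is (H) with $\mathcal X=\mathbb R^n$.
- That section also lets an initial particle with $k\notin\mathcal K$ branch, and takes $\varphi$ to solve the equation with the cut-off kernel. This removes the factor $1_D(x,k)$ from $I_j$. Lemma 2 uses only $0\le I_j\le1$, so it still applies with $u=\varphi$.
- Lemma 2 allows any dependence between the marks of siblings, such as the shared jump in [2].

**Proof of Theorem B.** Let $u$ solve (7) for the mean operator $A$ of $Y$, with $f=0$. By Lemma 1, $\|u(t)\|=\|g\|$.

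By (2), each weighted low-pass mark satisfies
$$\gamma\,\mathbb E|W|\le\alpha\bar\xi,\qquad\gamma\,\mathbb EW^2\le\alpha\bar\xi^2/\gamma.$$
For the two other marks, if present, the corresponding bounds are $\varepsilon$ and $\varepsilon^2/\gamma$. Siblings are independent, so Lemma 2 applies with the stated $a$ and $c$. It gives $\mathbb EY=u$. The first claim follows because mean square error is variance plus squared bias.

The difference $u-\varphi$ solves (7) with terminal value $0$ and $f=(A+\Theta_D)\varphi$. Put $\Lambda_0=\Theta-\Theta^<$. Then $A+\Theta_D$ is $(\Lambda_0)_D$ for the low-pass walk, and $(\Lambda_0-\Lambda_+-\Lambda_-)_D$ for the stationary phase walk. By Lemma 1,
$$\|u(t)-\varphi(t)\|\le\sum_{\Lambda\in\{\Lambda_0,\Lambda_+,\Lambda_-\}}\int_t^T\|\Lambda1_D\varphi(s)\|\,ds.\tag{9}$$

For fixed $x$ and $s$, each of these three operators has the form
$$\Lambda f=\int e^{iz\cdot p}\Delta_pf\,\mu(dp),\qquad|\mu|(\mathbb R^n)\le C_n\int_\rho^\infty r^{n-1}\Psi(r)\,dr,\tag{10}$$
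for a complex measure $\mu$. For $\Lambda_\pm$, the bound uses $r|z|\ge\lambda\ge1$. The last integral is at most $\eta$, and it vanishes on $\mathcal X$ when $\lambda\ge LR$. Minkowski's inequality therefore gives
$$\|\Lambda1_Df\|\le C_n\eta\,1_{\{\lambda<LR\}}\|f\|\le C_n\eta\,(LR/\lambda)^{n/2}\|f\|.\tag{11}$$
With (9), this proves the bias bound. It also proves (5) for functions supported in $D$.

It remains to deduce (4). For the low-pass walk, $c\le2\alpha\bar\xi^2/\gamma$. So (6) gives (4) with $K_V=0$ and an additive remainder $O(\tau^2\lambda^{-n})$. For the stationary phase walk, $a$ and $c$ increase by $O(\varepsilon)$. This adds $O(\tau\lambda^{-(n-1)/2})$, the remainder absorbed in [1]. ∎

The right sides of (4) are at least $2\alpha\bar\xi^2\tau\|g\|^2/\gamma$, and both remainders contain a factor $\tau$. So (4) also holds if $\lesssim$ is read as "up to a constant factor".

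## 4. Constants independent of the support

Estimate (11) uses only that the tail disappears once $\lambda\ge LR$. For a bound that is uniform as the support moves away from the potential, we need oscillation. Assume that $\psi$ vanishes for $|p|>R$, is $C^{2n}$ in $p\neq0$, and satisfies
$$|\partial_p^\beta\psi(p,t)|\le M|p|^{-n-|\beta|}\qquad(|\beta|\le2n).\tag{12}$$
This includes every smooth compactly supported amplitude. It also includes the Coulomb and Morse amplitudes of [1] after a smooth cutoff at infinity.

**Theorem C.** *Assume (12). For $\lambda\ge1$, $\theta>0$ and $\Lambda\in\{\Lambda_0,\Lambda_+,\Lambda_-\}$,*
$$\|\Lambda f\|\le C_{n,\theta}\,M\Big(\lambda^{-(n+1)/2}\|f\|+(R/\lambda)^\theta\,\big\||\nabla_k|^\theta f\big\|\Big).\tag{13}$$
*Hence (5) holds with $C=C(n,M,R)$ if $n\le2$. It holds with such a constant for every $n$ if $H^1_k$ is replaced by $H^{n/2}_k$.*

*For $n\ge2$, no smaller Sobolev exponent suffices. In particular, for $n\ge3$, (5) is false with a constant depending only on $\psi$.*

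When $\varphi=1_D\varphi$, (9) and (13) show that both walks of Theorem B have bias at most
$$C(n,M,R)\,\tau\,\lambda^{-n/2}\sup_s\|\varphi(s)\|_{L^2_xH_k^{n/2}}.$$
Each of $\Lambda_0,\Lambda_+,\Lambda_-$ is small separately, so there are no leading terms to match.

*Proof.* **Step 1: decay on the sphere.** We need the classical bound [7, Chapter VIII]
$$\Big|\int_{\mathbb S^{n-1}}e^{i\zeta\cdot\sigma}b(\sigma)\,d\sigma\Big|\le C_n|\zeta|^{-(n-1)/2}\|b\|_{C^n}.\tag{14}$$
Here is a proof. The case $n=1$ is trivial. For $n\ge2$, let $\nu=|\zeta|$ and $h(\sigma)=\zeta\cdot\sigma/\nu$. Let $U$ be the gradient field of $h$ on the sphere, and put $\omega=(1+\nu(1-h^2))^{-1}$. Then
$$Uh=1-h^2,\qquad\operatorname{div}U=-(n-1)h,\qquad U\omega=2h\omega(1-\omega),$$
and $\omega(1-iU)e^{i\nu h}=e^{i\nu h}$.

Integrate by parts $n$ times using the last identity. This replaces $b$ by $\omega^n\sum_{l\le n}Q_l(\omega,h)U^lb$, where the polynomials $Q_l$ do not depend on $\nu$. Now (14) follows from
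$$\int\omega^nd\sigma=C_n\int_0^\pi\frac{\sin^{n-2}\vartheta\,d\vartheta}{(1+\nu\sin^2\vartheta)^n}\le C_n'\,\nu^{-(n-1)/2}.$$

**Step 2: the multipliers.** Fix $x$ with $z\ne0$, since otherwise $\Lambda=0$. Take the Fourier transform in $k$, with dual variable $y$. By (10), $\Lambda$ becomes multiplication by
$$G(z-y/2)-G(z+y/2),\qquad G(w)=\int e^{iw\cdot p}\mu(dp).$$

If $|y|>|z|$, then $\rho\ge\lambda/|y|$. Using (10) with $\Psi(r)=Mr^{-n}1_{r\le R}$, we get
$$|G|\le C_nM\log_+(R|y|/\lambda)\le C_{n,\theta}M(R|y|/\lambda)^\theta.$$

If $|y|\le|z|$, put $\zeta=\rho\,(z\mp y/2)$, so that $|\zeta|\ge\hat z\cdot\zeta\ge\lambda/2$. Rescale $p$ by $\rho$. The function $\tilde\psi(p)=\rho^n\psi(\rho p)$ has bounded support and satisfies (12) with the same $M$.

For $\Lambda_\pm$, the value of $G$ to be estimated is
$$\Big(\frac{2\pi}{\pm i\lambda}\Big)^{\frac{n-1}2}\int_1^\infty e^{\pm ir\hat z\cdot\zeta}\,r^{\frac{n-1}2}\tilde\psi(\pm r\hat z)\,dr.$$
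The amplitude is at most $M$ at $r=1$, and its derivative is $O(Mr^{-(n+3)/2})$. One integration by parts gives the bound $C_nM\lambda^{-(n+1)/2}$.

For $\Lambda_0$, the value is $\int_{|p|>1}e^{i\zeta\cdot p}\tilde\psi\,dp$. With $\hat\zeta=\zeta/|\zeta|$, the divergence theorem gives
$$\int_{|p|>1}e^{i\zeta\cdot p}b\,dp=\frac i{|\zeta|}\Big(\int_{\mathbb S^{n-1}}e^{i\zeta\cdot\sigma}(\hat\zeta\cdot\sigma)\,b\,d\sigma+\int_{|p|>1}e^{i\zeta\cdot p}\,\hat\zeta\cdot\nabla b\,dp\Big).$$
Apply this $n$ times, starting with $b=\tilde\psi$. By (12) and (14), each boundary term is $O(M|\zeta|^{-(n+1)/2})$. The remaining volume term is $O(M|\zeta|^{-n})$. The total is again at most $C_nM\lambda^{-(n+1)/2}$.

Plancherel's theorem in $k$ and integration in $x$ give (13). Taking $\theta=1$ and $\theta=n/2$ gives the two stated forms of (5).

**Step 3: sharpness.** Let $n\ge2$ and $z(x)=x$. Take $i\psi$ smooth, radial, nonnegative, nonzero and supported in $1<|p|<2$. Let $b\ge0$ be a nonzero smooth function supported in the unit ball. Choose $x_\lambda$ with $|x_\lambda|=\lambda+1$, and set
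$$f_\lambda(x,k)=b(x-x_\lambda)\,b(k)\,e^{2ix\cdot k}.$$
Then $\|f_\lambda\|_{L^2_xH^\theta_k}=O(\lambda^\theta)$.

On the support of $f_\lambda$ we have $\rho\le1$, so $\Theta^<f_\lambda=0$. The definition of $\Lambda_\pm$ gives $\|\Lambda_\pm f_\lambda\|=O(\lambda^{-(n-1)/2})$. Thus $\|\Theta^\lambda f_\lambda\|\to0$. On the other hand,
$$\Theta f_\lambda=b(x-x_\lambda)\,e^{2ix\cdot k}\Big(\int\psi(p)\,b(k-\tfrac p2)\,dp-\int e^{2ix\cdot p}\psi(p)\,b(k+\tfrac p2)\,dp\Big).$$
The first integral is a fixed nonzero function of $k$. The second vanishes for $|k|>2$, and is $O(1/\lambda)$ by one integration by parts. So $\|(\Theta-\Theta^\lambda)f_\lambda\|$ stays bounded away from zero as $\lambda\to\infty$. The operators are real, so the real or imaginary part of $f_\lambda$ gives a real example.

A bound $C(\psi)\,\lambda^{-n/2}\|f\|_{L^2_xH^\theta_k}$ therefore forces $\theta\ge n/2$. ∎
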